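# A short proof of the Morse decomposition for scalar equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartha, Garab and Krisztin constructed a Morse decomposition of the global attractor of $\dot x(t)=f(x(t),x(t-r(x_t)))$ under negative feedback. We give a short proof of their theorem under the same hypotheses. The main step is to bound the number of sign changes of solutions that stay near zero. We obtain the upper and lower bounds from a single interpolation problem. This removes the need for a lower bound on decay rates and for the oscillation theory of the linearized equation. Beyond elementary analysis, we use only the textbook spectral decomposition of a linear autonomous delay equation.

## 1. The theorem and what is new

Fix $K,M>0$. Let $C=C([-K,0],\mathbb R)$ with the maximum norm $\|\cdot\|$, and write $x_t(\theta)=x(t+\theta)$. Consider
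$$\dot x(t)=f\big(x(t),x(\eta_x(t))\big),\qquad \eta_x(t)=t-r(x_t),\tag{1}$$
on the phase space
$$\mathcal X=\{\varphi\in C:\|\varphi\|<M,\ \operatorname{Lip}\varphi\le L_0\},\qquad L_0=\max_{[-M,M]^2}|f|.$$
The hypotheses are those of [2]:

- **(H1)** $f\in C^1(\mathbb R^2,\mathbb R)$.
- **(H2)** $yf(0,y)<0$ for $y\ne0$, and $D_2f(0,0)<0$.
- **(H3)** $xf(x,y)<0$ whenever $|x|\ge\max\{M,|y|\}$.
- **(H4)** $0<r\le K$ on $\mathcal X$.
- **(H5)** $r:\overline{\mathcal X}\to\mathbb R$ is Lipschitz.
- **(H6)** $\eta_x$ is strictly increasing for every solution $x$.

Let $\mathcal E$ be the set of entire solutions $x:\mathbb R\to(-M,M)$, with locally uniform convergence. The global attractor is $\mathcal A=\{x_0:x\in\mathcal E\}$ (see Section 2). The sets of limit points of $x_t$ as $t\to-\infty$ and $t\to+\infty$ are denoted by $\alpha(x)$ and $\omega(x)$.

For $x\in\mathcal E$, call $W(t)=[\eta_x(t),t]$ the *window* at time $t$. A continuous function $u$ has at least $k$ sign changes on $W(t)$ if $W(t)$ contains an *alternating tuple* $t_0<\dots<t_k$, meaning that $u(t_{i-1})u(t_i)<0$ for $1\le i\le k$. Let $V_x(u,t)\in\{1,3,5,\dots,\infty\}$ be the number of these sign changes, rounded up to an odd number. Put $V(x,t)=V_x(x,t)$.

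Set $A=D_1f(0,0)$, $B=D_2f(0,0)<0$ and $\tau=r(0)$. The linearized equation and its characteristic function are
$$\dot u(t)=Au(t)+Bu(t-\tau),\qquad \Delta(\lambda)=\lambda-A-Be^{-\lambda\tau}.\tag{2}$$
Let $M^*$ and $M^0$ count, with multiplicity, the roots of $\Delta$ with positive and zero real part, respectively. Put $N^*=M^*+1$ if $M^0>0$ and $M^*$ is even, and $N^*=M^*$ otherwise.

Fix an odd $N_0>N^*$ and let $v=\min\{V,N_0\}$. Define
$$\begin{aligned}
\mathcal E_{N^*}&=\{x\in\mathcal E: v(x,\cdot)\equiv N^*\}\cup\{0\},\\
\mathcal E_n&=\{x\in\mathcal E: v(x,\cdot)\equiv n,\ 0\notin\alpha(x)\cup\omega(x)\}\qquad(0\le n\le N_0,\ n\ne N^*),
\end{aligned}$$
and $\mathcal M_n=\{x_0:x\in\mathcal E_n\}$. These are the sets called $\mathcal S_n$ (for $n<N_0$) and $\mathcal S_{N_0}^+$ in [2]. As there, some may be empty.

**Theorem** ([2, Theorem 4.2]). *Under (H1)–(H6), the sets $\mathcal M_0,\dots,\mathcal M_{N_0}$ form a Morse decomposition of $\mathcal A$. That is, they are compact, invariant and pairwise disjoint, and for every $x\in\mathcal E$ there are $i\ge j$ with $\alpha(x)\subset\mathcal M_i$ and $\omega(x)\subset\mathcal M_j$. If $i=j$, then $x_t\in\mathcal M_i$ for all $t$.*

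### Previous proofs

For constant delay, results of this kind are due to Mallet-Paret [7], to Polner [9] for positive feedback, and to Garab [4] for cyclic systems. The functional $V$ goes back to Myshkis and was developed in [6, 7, 8].

The central step is that a nonzero solution staying near $0$ has $V\ge N^*$ if it does so in forward time, and $V\le N^*$ if it does so in backward time. The proof of the theorem in [2] has five ingredients:

1. The monotonicity, strict-drop and regularization theory of $V$, quoted from Krisztin and Arino [6].
2. A uniform estimate excluding superexponential decay when $V$ is finite, proved by three inductions [2, Lemma 3.3].
3. Bounds on $V$ for solutions of (2), quoted from [4]. These rest on the ordering of the characteristic roots in [7].
4. Two rescaling and compactness arguments that deduce the central step from items 1–3.
5. Six further lemmas and a four-case analysis.

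Balázs, Garab and Rauscher [1] later put item 5 into an abstract framework. They take the central step as a hypothesis and, for (1), quote it from [2]. I know of no other proof.

### What is new

The new argument, in Section 4, replaces items 2–4 altogether. A solution $x$ of (1) also solves a linear nonautonomous equation. We interpolate $x$ at $d$ points of a late window by another solution $w$ of that linear equation, whose initial function is a combination of $d$ real exponentials.

- If $d=M^*$, then $w$ starts out very small. So $x-w$ initially has as many sign changes as $x$, and later has $d$ zeros. This gives $V\ge d$.
- If $d=M^*+M^0$, then $w$ ends very close to $x$, having started with fewer than $d$ zeros. This gives $V\le d$.

No information about the sign changes of eigenfunctions is used. In addition, Section 3 proves all that is needed from item 1, using one count based on Rolle's theorem in place of the strict-drop and regularization lemmas. Section 5 reduces item 5 to one lemma and a chain of inequalities.

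The overall plan remains Mallet-Paret's. The reduction (3)–(4) and the conclusions of Section 3 are known [2, 6]. The link between zero numbers and spectral dimensions goes back to Sturm; see [3] for parabolic equations. Lemma 4 is a finite-interval form of the roughness of exponential dichotomies, with split boundary conditions as in Shilnikov's problem. Lemma 6 is an entry–exit argument of Butler–McGehee type, versions of which appear in [1, 2].

## 2. Preliminaries

The map $F(\varphi)=f(\varphi(0),\varphi(-r(\varphi)))$ is Lipschitz on $\overline{\mathcal X}$ and bounded by $L_0$. Extend it to $C$ with both properties. Picard iteration gives unique forward solutions that depend continuously on their initial data. A solution starting in $\mathcal X$ remains $L_0$-Lipschitz, and by (H3) there is no first time at which $|x|=M$. Thus (1) defines a continuous semiflow on $\mathcal X$.

Take a sequence of solutions with segments in $\mathcal X$, defined on $[-t_k,\infty)$ with $t_k\to\infty$. By Arzelà–Ascoli and (1), a subsequence converges in $C^1$ on compact intervals to a solution $x:\mathbb R\to[-M,M]$. If $|x(t)|=M$, then $\dot x(t)=0$, contrary to (H3). So $x\in\mathcal E$.

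It follows that $\mathcal E$ is compact and that convergence in $\mathcal E$ is $C^1$ on compact intervals. It also follows that the compact invariant set $\mathcal A$ attracts $\mathcal X$, so it is the global attractor. Put $\tau_0=\min_{\mathcal A}r>0$.

Fix $x\in\mathcal E$. Then $\eta=\eta_x$ is an increasing homeomorphism of $\mathbb R$ with $\eta(t)\le t-\tau_0$. Since $f(0,0)=0$, the function $x$ solves the *linear equation along $x$*,
$$\dot u(t)=a(t)u(t)+b(t)u(\eta(t)),\tag{3}$$
where
$$a(t)=\int_0^1D_1f\big(hx(t),x(\eta(t))\big)\,dh,\qquad b(t)=\int_0^1D_2f\big(0,hx(\eta(t))\big)\,dh.$$
The coefficients are continuous and bounded uniformly in $x$, and $b<0$ by (H2). Every initial segment $u_s\in C$ determines a unique solution of (3) for $t\ge s$. The function $y(t)=u(t)\exp(-\int_0^ta)$ satisfies
$$\operatorname{sgn}y(t)=\operatorname{sgn}u(t),\qquad \operatorname{sgn}\dot y(t)=-\operatorname{sgn}u(\eta(t))\qquad(t\ge s).\tag{4}$$

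## 3. Sign changes

**Lemma 1.** *Let $u$ solve (3) for $t\ge s$.*

*(a) If $u$ vanishes on one window $W(t)$ with $t\ge s$, it vanishes on all of them. In particular, a nonzero $x\in\mathcal E$ does not vanish identically on any window.*

*(b) $V_x(u,\cdot)$ is nonincreasing on $[s,\infty)$.*

*Proof.* (a) By (4), $y$ is constant on an interval $J\subset[s,\infty)$ exactly when $u=0$ on $\eta(J)$. Apply this repeatedly, forwards and backwards.

(b) We have $V_x(u,t)\ge2m+1$ exactly when $u$ has at least $2m$ sign changes on $W(t)$. So let $t\ge s$ and $m\ge1$, and let $t_0<\dots<t_{2m}$ be an alternating tuple in $W(t)$. It suffices to find one of the same length in $W(s)$.

If $t_{2m}\le s$, the given tuple works. If $t_{2m}>s$ and $u$ has no zero in $[s,t_{2m}]$, replace $t_{2m}$ by $s$.

Otherwise, let $z$ be the last zero before $t_{2m}$, so that $z\ge s$ and $z>t_{2m-1}$. The mean value theorem gives $t'\in(z,t_{2m})$ at which $\dot y$ has the sign of $u(t_{2m})$. This is also the sign of $u(t_0)$. By (4), $u(\eta(t'))$ has the opposite sign. Since $\eta(t')<\eta(t)\le t_0$, the tuple
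$$\eta(t')<t_0<\dots<t_{2m-1}$$
is alternating. It lies in $W(t')$, and $s<t'<t$.

Repeat with $t'$ in place of $t$. After $2m+1$ steps all points of the tuple lie below the original $\eta(t)$. Hence every $2m+2$ steps lower $t$ by at least $\tau_0$, and the process must end in one of the first two cases. ∎

Call $t$ *regular* for $x$ if all zeros of $x$ in $W(t)$ are simple and interior. At a regular time, the number of sign changes is unaffected by $C^1$-small changes of the function and small changes of the window's endpoints.

**Lemma 2.** *If $0\ne x\in\mathcal E$ and $V(x,t_0)<\infty$ for some $t_0$, then $x$ has arbitrarily large regular times.*

*Proof.* Take $u=x$ in (4). By Lemma 1(b), $y$ is piecewise monotone on every compact interval $[p,q]\subset[t_0,\infty)$. Its zero set in $[p,q]$ therefore has a finite number $Z[p,q]$ of connected components. Fix $p$ with $\eta(p)\ge t_0$, and let $D(q)$ count those components that contain a zero of $\dot y$.

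By (4), the zero set of $\dot y$ in $[p,q]$ has $Z[\eta(p),\eta(q)]$ components, and $y$ is constant on each. On at least $D(q)$ of them, $y=0$. By Rolle's theorem, $y\ne0$ on at least $Z[p,q]-1$ of them. Hence
$$D(q)+Z[p,q]-1\le Z[\eta(p),\eta(q)]\le Z[\eta(p),p]+Z[p,q].$$
So $D(q)\le Z[\eta(p),p]+1$ for every $q$.

The components of the zero set are bounded by Lemma 1(a). Thus all sufficiently large zeros of $x$ are simple, and hence isolated. Any sufficiently large $t$ with $x(t)\,x(\eta(t))\ne0$ is regular. ∎

**Lemma 3.** *Let $x^k\to x\ne0$ in $\mathcal E$. Suppose that for each $t$ we have $v(x^k,t)=n$ for all large $k$. Then $v(x,\cdot)\equiv n$.*

*Proof.* An alternating tuple for $x$ can be moved into the interior of its window, and then it also serves for $x^k$ when $k$ is large. So $v(x,\cdot)\le n$. If $v(x,t)<n$ for some $t$, then $V(x,t)<n$. At a later regular time $t'$ we get $V(x^k,t')=V(x,t')<n$ for large $k$, a contradiction. ∎

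## 4. Solutions near zero

Let $S(t)$ be the solution semigroup of (2) on $C$. We use the following standard fact, which holds for all real $A$ and $B$ [5, Chapter 7].

> **Spectral decomposition.** Every right half-plane contains finitely many roots of $\Delta$. Suppose that no root has real part $\gamma$, and that $d$ roots, counted with multiplicity, have real part greater than $\gamma$. Then there is a bounded projection $P$ of $C$, commuting with $S(t)$, onto a $d$-dimensional space $Y$ of exponential polynomials. The maps $S(t)|_Y$ are invertible and, with $Q=I-P$,
> $$e^{\gamma t}\|(S(t)|_Y)^{-1}\|\to0,\qquad e^{-\gamma t}\|S(t)Q\|\to0\qquad(t\to\infty).\tag{5}$$

We work with Lipschitz functions and measure distances in the norm $\|\varphi\|_1=\|\varphi\|+\operatorname{Lip}\varphi$. In this norm $P$ and $Q$ are still bounded and (5) still holds. Indeed, $Y$ is finite-dimensional, and $S(K)$ is bounded from $\|\cdot\|$ to $\|\cdot\|_1$ by (2).

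Fix such a $\gamma$, allowing $d=0$. We make two choices.

**Initial functions with few zeros.** The functions $e^{k\theta}$, $k=0,1,2,\dots$, span a dense subspace of $C$. So $P$ maps some $d$ of them to a basis of $Y$. Let $\Pi$ be the span of these $d$ functions. By Descartes' rule of signs, *every nonzero member of $\Pi$ has fewer than $d$ zeros.*

**Interpolation nodes.** The members of $Y$ are analytic, so evaluations at points of $[-\tau_0,0]$ span the dual of $Y$. Choose distinct $\theta_1,\dots,\theta_d\in[-\tau_0,0]$ such that
$$\ell\varphi=(\varphi(\theta_1),\dots,\varphi(\theta_d))$$
is injective on $Y$. *The nodes $t+\theta_i$ always lie in $W(t)$.* We give $\mathbb R^d$ the maximum norm.

Since $P|_\Pi$ and $\ell|_Y$ are injective maps on finite-dimensional spaces, there is $R\ge1$ such that all Lipschitz $\varphi$ satisfy
$$\|\varphi\|_1\le R\big(\|P\varphi\|_1+\operatorname{dist}(\varphi,\Pi)\big),\qquad \|\varphi\|_1\le R\big(\|Q\varphi\|_1+|\ell\varphi|\big).\tag{6}$$

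**Lemma 4 (interpolation).** *There are $T,\varepsilon,c>0$ with the following property. Let $x\in\mathcal E$, let $t=s+kT$ for an integer $k\ge1$, and suppose that $\|x_\sigma\|\le\varepsilon$ for $s\le\sigma\le t$. Then each vector in $\mathbb R^d$ equals $\ell w_t$ for exactly one solution $w$ of (3) with $w_s\in\Pi$. The solution with $\ell w_t=\ell x_t$ satisfies*
$$\|w_s\|_1\le c\,e^{-\gamma(t-s)},\qquad \|x_t-w_t\|_1\le c\,e^{\gamma(t-s)}.\tag{7}$$

*Proof.* By (5), we can fix $T$ such that $G=e^{-\gamma T}S(T)$ satisfies
$$\|P\varphi\|_1+\|QG\varphi\|_1\le\frac1{4R}\big(\|\varphi\|_1+\|G\varphi\|_1\big)$$
for all Lipschitz $\varphi$. Let $u$ be any solution of (3) with $u_s$ Lipschitz. Put $s_j=s+jT$ and $\varphi_j=e^{-\gamma s_j}u_{s_j}$.

For $0\le j<k$, Gronwall's inequality bounds $|u|$ and $\operatorname{Lip}u$ on $[s_j-K,s_{j+1}]$ by a fixed multiple of $\|u_{s_j}\|_1$. On $[s_j,s_{j+1}]$, the function $u$ solves (2) with the additional forcing term
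$$(a-A)u+(b-B)\,u\circ\eta+B\big(u\circ\eta-u(\cdot-\tau)\big).$$
As $\varepsilon\to0$, the quantities $a-A$, $b-B$ and $r(x_\sigma)-\tau$ tend to zero on $[s,t]$. So the forcing term is $o(1)\|u_{s_j}\|_1$, uniformly in $x,u,s,j,k$. A second use of Gronwall's inequality gives $\|\varphi_{j+1}-G\varphi_j\|_1=o(1)\|\varphi_j\|_1$. We can therefore fix $\varepsilon$ so that
$$\|P\varphi_j\|_1+\|Q\varphi_{j+1}\|_1\le\frac1{2R}\big(\|\varphi_j\|_1+\|\varphi_{j+1}\|_1\big)\qquad(0\le j<k).$$

Sum these inequalities. Each $\varphi_j$ with $0<j<k$ contributes at least $\|\varphi_j\|_1$ on the left and at most $\|\varphi_j\|_1$ on the right. Cancelling these terms leaves
$$\|P\varphi_0\|_1+\|Q\varphi_k\|_1\le\frac1{2R}\big(\|\varphi_0\|_1+\|\varphi_k\|_1\big).$$
Now apply the first inequality of (6) to $\varphi_0$ and the second to $\varphi_k$. This gives
$$e^{-\gamma s}\|u_s\|_1+e^{-\gamma t}\|u_t\|_1\le2R\big(e^{-\gamma s}\operatorname{dist}(u_s,\Pi)+e^{-\gamma t}|\ell u_t|\big).\tag{8}$$

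By (8), the linear map $\Pi\to\mathbb R^d$, $w_s\mapsto\ell w_t$, is injective, hence bijective. If $\ell w_t=\ell x_t$, apply (8) to $u=w$ and to $u=x-w$. This gives (7) with $c=2R(M+L_0)$. ∎

**Proposition 5.** *There is $\varepsilon>0$ such that, for every nonzero $x\in\mathcal E$:*

*(a) if $\|x_t\|\le\varepsilon$ for all sufficiently large $t$, then $V(x,\cdot)\ge N^*$;*

*(b) if $\|x_t\|\le\varepsilon$ for all sufficiently negative $t$, then $V(x,\cdot)\le N^*$.*

*The same bounds hold for $v$, since $N_0>N^*$.*

*Proof.* We use Lemma 4 for two values of $\gamma$ and take the smaller $\varepsilon$.

(a) Choose $\gamma>0$ so that no root has real part in $(0,\gamma]$. Then $d=M^*$. We may assume $V(x,\cdot)\not\equiv\infty$. An odd number that is at least $M^*$ is at least $N^*$. By Lemmas 1(b) and 2, it therefore suffices to prove $V(x,s)\ge d$ at every large regular time $s$.

Let $t=s+kT$ and $u=x-w$, with $w$ as in (7). For large $k$, the segment $w_s$ is so small that $u$ has only simple interior zeros in $W(s)$, and as many as $x$. Fix such a $k$.

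The function $u$ vanishes at the $d$ nodes $t+\theta_i$. By Lemma 1(a), it is nonzero at some other point $\xi\in W(t)$. Lemma 4 lets us add to $u$ an arbitrarily small solution that starts in $\Pi$ and has any prescribed signs at the nodes. Choose these signs so that the nodes and $\xi$, in increasing order, form an alternating tuple for the sum $\tilde u$. If the added solution is small enough, the count on $W(s)$ is unchanged. Hence
$$V(x,s)=V_x(\tilde u,s)\ge V_x(\tilde u,t)\ge d.$$

(b) Choose $\gamma<0$ so that no root has real part in $[\gamma,0)$. Then $d=M^*+M^0$. Fix any sufficiently negative $t$, and let $s=t-kT$ with $k\to\infty$. By (7), $w_t\to x_t\ne0$. So for large $k$, the segment $w_s$ is a nonzero member of $\Pi$ and has fewer than $d$ zeros. Thus
$$V_x(w,t)\le V_x(w,s)\le d.$$
An alternating tuple for $x$ in $W(t)$ is also one for $w$ when $k$ is large. Hence $V(x,t)\le d$, and by monotonicity $V(x,\cdot)\le d$.

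It remains to compare $d$ with $N^*$. If $M^0=0$, they are equal. If $M^0>0$, then $N^*$ and $V$ are both odd, so it suffices to show $d\le N^*+1$. This is clear for $M^0=1$. For $M^0\ge2$ we check that $M^0=2$ and that $M^*$ is even. Nonreal roots come in conjugate pairs, so only the real roots affect this parity.

- Suppose $i\nu\ne0$ is a root. Then $\nu^2=B^2-A^2$, which determines the pair $\pm i\nu$. These roots are simple, because $\Delta'(i\nu)=1+\tau(i\nu-A)\ne0$. Also $|A|<|B|$, so $\Delta(0)=-A-B>0$. Since $\Delta(+\infty)=+\infty$, the number of positive roots is even.
- Otherwise $0$ is a multiple root. Since $\Delta''>0$ on $\mathbb R$, it is double and is the only real root. ∎

## 5. Proof of the theorem

Fix $\varepsilon$ as in Proposition 5. The next lemma says that, at a constant level of $v$, solutions can come arbitrarily close to zero and leave again only if that level is $N^*$.

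**Lemma 6.** *Let $0<\rho\le\varepsilon$, $x^k\in\mathcal E$ and $p_k<q_k$. Suppose that $v(x^k,\cdot)=n$ on $[p_k-k,q_k+k]$ and*
$$\|x^k_{p_k}\|\ge\rho,\qquad\|x^k_{q_k}\|\ge\rho,\qquad\min_{p_k\le t\le q_k}\|x^k_t\|\to0.$$
*Then $n=N^*$.*

*Proof.* Shrink $[p_k,q_k]$ around a minimum point so that $\|x^k_t\|\le\rho$ on it, with equality at both ends. Along a subsequence, $x^k(p_k+\cdot)\to z^+$ and $x^k(q_k+\cdot)\to z^-$ in $\mathcal E$. Both limits are nonzero, so both have $v\equiv n$ by Lemma 3.

We have $q_k-p_k\to\infty$, since otherwise $z^+$ would have a zero segment, contrary to Lemma 1(a). So $\|z^+_t\|\le\varepsilon$ for $t\ge0$ and $\|z^-_t\|\le\varepsilon$ for $t\le0$. Proposition 5 gives $N^*\le n\le N^*$. ∎

By Lemma 1(a), the condition $0\notin\alpha(x)\cup\omega(x)$ is equivalent to $\inf_t\|x_t\|>0$. We use this throughout.

**Invariance and disjointness.** Each $\mathcal E_n$ is invariant under time translation, so $\mathcal M_n$ is invariant. The zero segment belongs only to $\mathcal M_{N^*}$, and a nonzero segment $x_0$ determines $v(x,0)$. So the sets $\mathcal M_n$ are pairwise disjoint.

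**Compactness.** It suffices to show that each $\mathcal E_n$ is closed. For $n=N^*$ this is Lemma 3.

Let $n\ne N^*$. No $x\in\mathcal E_n$ satisfies $\|x_t\|\le\varepsilon$ on a half-line. Otherwise some limit $z$ of its translates would satisfy $0<\|z_t\|\le\varepsilon$ on all of $\mathbb R$, and Lemma 3 and Proposition 5 would give $n=N^*$.

Thus every $x\in\mathcal E_n$ has $\|x_t\|>\varepsilon$ at some negative time and at some positive time. By Lemma 6, there is $\delta>0$ with $\|x_0\|\ge\delta$ for all $x\in\mathcal E_n$. By translation, $\|x_t\|\ge\delta$ for all $t$. This bound passes to limits, and by Lemma 3 so does $v\equiv n$. Hence $\mathcal E_n$ is closed.

**Ordering.** For $x=0$ take $i=j=N^*$. Let $x\ne0$. The function $v(x,\cdot)$ is nonincreasing and takes finitely many values. So it equals constants $n_-\ge n_+$ near $-\infty$ and $+\infty$, respectively.

Let $\Omega\subset\mathcal E$ be the set of limits of $x(t_k+\cdot)$ with $t_k\to+\infty$, so that $\omega(x)=\{z_0:z\in\Omega\}$. By Lemma 3, every nonzero member of $\Omega$ has $v\equiv n_+$.

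- If $x_t\to0$ as $t\to+\infty$, then $\Omega=\{0\}\subset\mathcal E_{N^*}$, and $N^*\le n_+$ by Proposition 5(a).
- Otherwise $\Omega\subset\mathcal E_{n_+}$. This is immediate if $\liminf_{t\to\infty}\|x_t\|>0$. If the lower limit is zero, Lemma 6 with $x^k=x$ gives $n_+=N^*$, and the inclusion again holds.

So $\omega(x)\subset\mathcal M_j$ for some $j\le n_+$. The same argument at $-\infty$, with Proposition 5(b), gives $\alpha(x)\subset\mathcal M_i$ for some $i\ge n_-$. Therefore
$$j\le n_+\le n_-\le i.$$
If $i=j$, then $v(x,\cdot)\equiv i$. If moreover $i\ne N^*$, neither limit set contains $0$, since both lie in $\mathcal M_i$. So $i=j$ implies $x\in\mathcal E_i$, and hence $x_t\in\mathcal M_i$ for all $t$. ∎

## 6. Two remarks

**Continuous delays.** We used the Lipschitz condition (H5) only to construct the semiflow. If $r$ is merely continuous on $\overline{\mathcal X}$, the same proof shows that the sets $\mathcal E_n$ form a Morse decomposition for the translation flow on $\mathcal E$. By contrast, the decay estimate in [2] depends on the Lipschitz constant of the delay.

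**Boundedness of $V$.** The supplement [2, Theorem 5.1] assumes in addition that no nonzero $x\in\mathcal E$ vanishes at all the iterates $\eta_x^j(\sigma)$ of a point $\sigma\in W(0)$. It concludes that $V$ is bounded, so that $\mathcal M_{N_0}$ is empty for large $N_0$. The argument of [2] carries over as follows.

Suppose $V(x^k,0)\to\infty$. By Proposition 5(b) and monotonicity, we may translate backwards so that $\|x^k_0\|\ge\varepsilon$, and then assume $x^k\to x\ne0$. By compactness of $W(0)$, there is a point $\sigma\in W(0)$ in every neighbourhood of which the numbers of sign changes of the $x^k$ are unbounded. This forces $x(\sigma)=0$. By the mean value theorem and (4), the point $\eta_x(\sigma)$ has the same property. So $x$ vanishes at every iterate of $\sigma$, a contradiction.
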